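\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\newcommand{\Sb}{\mathbb{S}^{2n+1}_\tau}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\db}{\bar\partial}

\title[Stability thresholds in the Berger spheres]{Stability thresholds for minimal submanifolds and varifolds of the Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every dimension $d$ and codimension, we determine the values of $\tau\in(0,\infty)$ for which the Berger sphere $\Sb$ carries a stable $d$-varifold. In odd dimension the condition is $\tau^2\le 1/(d+1)$. In even dimension the threshold is an explicit quadratic irrationality or rational number, smaller than $1/(2d+2)$, and it vanishes for hypersurfaces. This more than halves the range left open by Torralbo and Urbano for stable compact minimal submanifolds of even dimension, and extends their non-existence theorem to $\tau>1$. We also disprove their conjecture that multiply covered circle bundles are unstable at $\tau^2=1/(d+1)$, in every odd dimension $d\geq3$ and for every order of covering.
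\end{abstract}

\maketitle

\section{Introduction}

A compact minimal submanifold is stable when the second variation of its volume is non-negative. J.~Simons \cite{S} showed that this never happens in the round sphere. H.~B.~Lawson and J.~Simons \cite{LS} extended his result to varifolds, and proved that the stable cycles of the complex projective space are the complex ones. Their method is to add up the second variation over a finite-dimensional space of ambient vector fields. Y.~Ohnita \cite{O} applied it to the other compact rank-one symmetric spaces.

The Berger spheres $\Sb$ are obtained from the unit sphere by multiplying the length of the Hopf fibers by $\tau>0$. W.~Ziller \cite{Z} found stable closed geodesics in them for small $\tau$. For $0<\tau\le1$, F.~Torralbo and F.~Urbano \cite{TU} proved the following facts about a compact minimal submanifold $M^d$.
\begin{enumerate}[(a)]
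\item If $\tau^2>\frac1{d+1}$, then $M$ is unstable.
\item If $\tau^2=\frac1{d+1}$ and $M$ is stable, then $d$ is odd and $M$ is an $\mathbb S^1$-bundle over a complex submanifold of $\CP^n$.
\item Such a bundle is stable if $\tau^2\le\frac1{s(d+1)}$. Here $s$ is its \emph{order}, the number of times its fibers cover the Hopf fibers.
\end{enumerate}
They conjectured, in the remark after \cite[Corollary 3]{TU}, that the bundles of order $s\ge2$ are unstable at $\tau^2=\frac1{d+1}$. Later papers treat the second Jacobi eigenvalue of surfaces \cite{BM}, the index of Clifford hypersurfaces \cite{LL,Si} and the systoles of Berger projective spaces \cite{W}. As far as we know, (a)--(c) have not been improved.

In this paper we allow every $\tau>0$ and we work with varifolds, which include all compact immersed submanifolds. Let $1\le d\le 2n$ and let $q=2n+1-d$ be the codimension. For odd $d$ put $t_{d,q}=\frac1{d+1}$. For even $d$ let $t_{d,q}$ be the smaller root of
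\begin{equation}\label{eq:p}
p(t)=2(d+1)q^2t^2-q\big((2d+3)q-d-3\big)t+(q-1)^2 .
\end{equation}
Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
\emph{$\Sb$ carries a stable $d$-varifold if and only if $\tau^2\le t_{d,q}$.}
\end{quote}
For even $d$ one has $t_{d,1}=0$ and $t_{d,q}<\frac1{2d+2}$. For surfaces in $\mathbb S^5_\tau$, for instance, the bound $1/3$ given by (a) and (b) drops to $(4-\sqrt{10})/9\approx0.093$. In the smooth case we obtain Corollary~\ref{cor:smooth}:
\begin{quote}
\emph{There are no stable compact minimal submanifolds in $\Sb$ if $\tau>1$, and none of even dimension $d$ if $\tau^2\ge\frac1{2d+2}$. No Berger sphere contains a stable compact minimal hypersurface, one-sided or two-sided.}
\end{quote}
Theorem~\ref{thm:rigidity} gives the varifold version of (b), and shows that for $d\geq3$ it fails at every smaller $\tau$. Finally, Theorem~\ref{thm:bundles} disproves the conjecture:
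\begin{quote}
\emph{For every odd $d\ge3$ and every $s\ge2$ there is a compact $\mathbb S^1$-bundle of dimension $d$ and order $s$ which is stable for all $\tau^2\le\frac1{d+1}$.}
\end{quote}

The non-existence proof is a form of the method of \cite{LS}. We average the varifold over the unitary group and compute the second variation of the average on an arbitrary vector field. Two families of fields then give two inequalities. The first consists of infinitesimal CR automorphisms, which replace the conformal fields used in \cite{TU}. The second consists of the holomorphic gradient fields of \cite{LS}, lifted to the sphere. The same formula shows that no other field can improve the threshold. The counterexamples come from periodic complex curves in an abelian variety, twisted by a torsion line bundle.

The varifolds which show that $t_{d,q}$ is optimal for even $d$ are not rectifiable. We do not decide whether smooth stable examples of even dimension exist when $\tau^2\le t_{d,q}$. Nor do we classify the smooth ones of odd dimension $d\ge3$ when $\tau^2<\frac1{d+1}$.

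\section{The Berger spheres}

Let $g$ be the round metric of $\mathbb S^{2n+1}\subset\mathbb C^{n+1}$, $n\ge1$. Put $V_z=iz$, $\theta=g(V,\cdot)$ and $\HH=\ker\theta$, and write $v_H$ for the component in $\HH$ of a vector $v$. The metric of $\Sb$ is
\[
\ip vv=g(v_H,v_H)+\tau^2\theta(v)^2 ,
\]
and $\xi=V/\tau$ is a unit Killing field. The Hopf fibration $\pi:\Sb\to\CP^n$ is a Riemannian submersion onto the Fubini--Study metric of holomorphic sectional curvature $4$. Let $J$ be multiplication by $i$ on $\HH$ and $\omega(v,v')=\ip{Jv_H}{v'_H}$, so that $d\theta=2\omega$. We set
\[
\kappa=\tfrac{1-\tau^2}{\tau^2}.
\]

To a tangent $d$-plane $P$ with orthonormal basis $\{e_i\}$ we associate the numbers
\[
x=\sum_i\ip{e_i}{\xi}^2,\quad y=d-x,\quad w=\sum_{i,j}\omega(e_i,e_j)^2,\quad \rho=d-1+(1-x)^2-w .
\]
We can choose $e_2,\dots,e_d$ horizontal and $e_1=\sqrt x\,\xi+\sqrt{1-x}\,e$, where $e$ is a unit horizontal vector orthogonal to $P'=\operatorname{span}\{e_2,\dots,e_d\}$. The Gram matrix of the vectors $(e_i)_H$ is then $\operatorname{diag}(1-x,1,\dots,1)$. It has trace $y$ and squared norm $\rho+w$.

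\begin{lemma}\label{lem:planes}
If $d$ is odd, then $\rho\ge(1-x)^2$, with equality when $P'$ is complex. If $d$ is even, then $\rho\ge x^2$, with equality when $P'\oplus\mathbb Re$ is complex. In both cases equality occurs for every value of $x\in[0,1]$. Moreover, $x=1$ and $\rho=0$ if and only if $P$ is the sum of $\mathbb R\xi$ and a complex subspace of $\HH$.
\end{lemma}

\begin{proof}
On a $k$-dimensional subspace of $\HH$, the form $\omega$ is skew-symmetric with operator norm at most $1$. Hence $w\le2\lfloor k/2\rfloor$ for such a subspace, and $w=k$ exactly when it is complex. Now use that $w(P)=x\,w(P')+(1-x)\,w(P'\oplus\mathbb Re)$. This gives $w\le d-1$ for odd $d$ and $w\le d-2x$ for even $d$, with the stated equality cases.
\end{proof}

Let $D$ be the connection on $\HH=\pi^*T\CP^n$ pulled back from the Levi-Civita connection, and let $R$ be the curvature of $\CP^n$. A dot denotes the derivative along $V$. For a horizontal field $Z$ this is $\dot Z=D_VZ=[V,Z]$, and it commutes with $D$. We write $\nabla$ for the horizontal gradient. We regard $DZ$ as an endomorphism of $\HH$ and decompose it orthogonally as
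\[
DZ=A+A'+B+C .
\]
Here $A,A'$ commute with $J$ and $B,C$ anticommute with $J$, while $A,B$ are symmetric and $A',C$ are skew-symmetric. Put
\[
\delta=\diver Z=\tr DZ,\qquad \delta^*=\diver JZ,\qquad \chi=\ip{JZ}{\dot Z}.
\]
The notation $u\doteq v$ means that $u$ and $v$ have the same integral over the sphere. The next identities are of the usual Bochner type.

\begin{lemma}\label{lem:bochner}
Every horizontal field $Z$ satisfies
\begin{align}
|DZ|^2-2(n+1)|Z|^2&\doteq2|B|^2+2|C|^2+2n\chi,\label{eq:W1}\\
|A|^2&\doteq|C|^2+\tfrac12\delta^2+(n-1)\chi,\label{eq:W2}\\
\delta^2+(\delta^*)^2&\doteq2|B|^2-2|C|^2+4(n+1)|Z|^2+4\chi .\label{eq:W3}
\end{align}
Moreover, $C(\nabla f)=0$ and $\diver J\nabla f=2n\dot f$ for every function $f$.
\end{lemma}

\begin{proof}
For horizontal fields $Y,Y'$ we have $\theta([Y,Y'])=-2\omega(Y,Y')$, and so
\[
D^2_{Y,Y'}Z-D^2_{Y',Y}Z=R(Y,Y')Z-2\omega(Y,Y')\dot Z .
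\]
The same formula without curvature holds for functions, which gives the last assertion.

The Ricci curvature of $\CP^n$ is $2(n+1)$. Hence the divergence of $D_ZZ-\delta Z$ is $\tr(DZ\circ DZ)-\delta^2+2(n+1)|Z|^2+2\chi$, and
\begin{equation}\label{eq:I}
\delta^2\doteq|A|^2-|A'|^2+|B|^2-|C|^2+2(n+1)|Z|^2+2\chi .
\end{equation}
Replacing $Z$ by $JZ$ interchanges $|A|$ and $|A'|$ and preserves $|B|$, $|C|$, $|Z|$ and $\chi$. Adding the two versions of \eqref{eq:I} gives \eqref{eq:W3}.

Let $\{u_i\}$ be an orthonormal basis of $\HH$. The commutation formula gives $\sum_iD^2_{u_i,Ju_i}Z=-2(n+1)JZ-2n\dot Z$. Integrating by parts,
\[
|A|^2+|A'|^2-|B|^2-|C|^2=\sum_i\ip{D_{Ju_i}Z}{JD_{u_i}Z}\doteq2(n+1)|Z|^2+2n\chi .
\]
This is \eqref{eq:W1}, and together with \eqref{eq:I} it gives \eqref{eq:W2}.
\end{proof}

\section{Varifolds in the Berger spheres}

A \emph{$d$-varifold} is a non-zero finite Radon measure $\mu$ on the bundle of tangent $d$-planes. Given a smooth family of diffeomorphisms $F_\varepsilon$ with $F_0=\mathrm{id}$, let $\mathbf M(\varepsilon)=\int\operatorname{Jac}(dF_\varepsilon|_P)\,d\mu(P)$. The varifold is \emph{stationary} if $\mathbf M'(0)=0$ for all such families. In that case $\mathbf M''(0)=\QQ(X)$ is a quadratic form in $X=\partial_\varepsilon F_\varepsilon|_{\varepsilon=0}$, because a change of acceleration only adds a first variation. A stationary varifold is \emph{stable} if $\QQ\ge0$.

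A compact minimal immersion defines a stationary varifold, and $\QQ(X)$ is its index form on $X^\perp$. So stable immersions define stable varifolds. We denote by $\E[\,\cdot\,]$ the mean value with respect to $\mu$.

We call $\mu$ \emph{invariant} if it is preserved by $U(n+1)$. An invariant varifold is stationary. Indeed, its first variation takes the same value on $X$ and on the $U(n+1)$-average of $X$, and this average is a constant multiple of the Killing field $V$. An invariant varifold is given by a multiple of the volume measure, which we use in the integrals below, and a $U(n)$-invariant probability measure on the $d$-planes at one point. We associate to it the constants
\begin{gather*}
\gamma=\frac{\E[2w-y^2]}{2n}+\frac{\E[\rho]}{n(n+1)},\qquad \lambda_0=\frac{\E[\rho]}{2n(n+1)},\qquad\lambda=\lambda_0+\frac{a_2}{n^2},\\
a_1=\frac{\tau^2\,\E[(1-x)y]}{2n},\qquad a_2=\E[x(1-x)],\qquad a_3=\frac{\E[x(2n-y)]}{2n\tau^2},\\
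a_4=\E\Big[y+2x-\frac{2xy}n\Big]+\gamma,\qquad b=\frac{\E[y(2n-y)+2(y-w)]}{2n(n+1)},
\end{gather*}
and, if $n\ge2$,
\[
c=\frac{\E[y]}n+\frac\gamma{n-1}=\frac{\E[y(2n-y)-2(y-w)]}{2n(n-1)}+\frac{\E[\rho]}{n(n^2-1)} .
\]
Notice that $\lambda\geq\lambda_0\ge0$ and that, for $n\ge2$,
\begin{equation}\label{eq:a4}
a_4=\E\big[2x+(1-2x)y/n\big]+(n-1)c .
\end{equation}

\begin{proposition}\label{prop:formula}
Let $\mu$ be invariant, let $X=Z+\psi V$ with $Z$ horizontal, and put $\alpha=2JZ+\nabla\psi$. Then
\begin{equation}\label{eq:Q}
\QQ(X)=\int b|B|^2+c|C|^2-\lambda\delta^2+a_1|\alpha|^2+a_2\Big(\dot\psi-\frac\delta n\Big)^2+a_3|\dot Z|^2+a_4\chi .
\end{equation}
For $n=1$ one has $C=0$ and the second term is omitted.
\end{proposition}

\begin{proof}
Let $F_\varepsilon(z)=e^{i\varepsilon\psi(z)}\exp_z(\varepsilon Z_z)$. The geodesics $\varepsilon\mapsto\exp_z(\varepsilon Z_z)$ are horizontal. The Jacobi equation in $\CP^n$ and the relation $d\theta=2\omega$ give, up to $O(\varepsilon^3)$,
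\begin{align*}
|(dF_\varepsilon v)_H|^2&=|v_H+\varepsilon D_vZ|^2-\varepsilon^2R(Z,v_H,v_H,Z),\\
\theta(dF_\varepsilon v)&=\theta(v)+\varepsilon\big(\ip\alpha v+\theta(v)\dot\psi\big)+\varepsilon^2\omega(Z,D_vZ),
\end{align*}
where $D_vZ=DZ(v_H)+\theta(v)\dot Z$. Write $F_\varepsilon^*\ip\cdot\cdot=\ip\cdot\cdot+2\varepsilon h+\varepsilon^2h_2+O(\varepsilon^3)$. The second derivative of the Jacobian on $P$ is
\[
\tr_Ph_2+\mathfrak q_P(h),\qquad \mathfrak q_P(h)=(\tr_Ph)^2-2\big|h|_P\big|^2 .
\]
At each point, the mean of $\sum e_i\otimes e_i$ is $\E[x]\,\xi\otimes\xi+\frac{\E[y]}{2n}\sum u_i\otimes u_i$. Therefore the mean of $\tr_Ph_2$ is
\begin{equation}\label{eq:h2}
\frac{\E[y]}{2n}\big(|DZ|^2-2(n+1)|Z|^2+\tau^2|\alpha|^2\big)+\E[x]\Big(\frac{|\dot Z|^2}{\tau^2}+\dot\psi^2+2\chi\Big).
\end{equation}

Let $A_0$ be the traceless part of $A$ and $W=(\dot Z+\tau^2\alpha)/\tau$. Then
\[
h(v,v)=\Big(\frac\delta{2n}|v_H|^2+\dot\psi\ip v\xi^2\Big)+\ip v\xi\ip Wv+\ip{A_0v_H}{v_H}+\ip{Bv_H}{v_H}.
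\]
The first summand is fixed by $U(n)$. The other three lie in inequivalent non-trivial irreducible real representations, of dimensions $2n$, $n^2-1$ and $n(n+1)$. So the mean of $\mathfrak q_P$ has no cross terms. On each of these three representations it is a multiple of the squared norm, which we find by summing $\mathfrak q_P$ over an orthonormal basis.

In the basis $\{e_i\}$ chosen before Lemma~\ref{lem:planes}, the value of $\mathfrak q_P$ on the first summand is
\[
(y^2-2\rho-2w)\frac{\delta^2}{4n^2}+\big(xy-2x(1-x)\big)\frac{\delta\dot\psi}n-x^2\dot\psi^2 .
\]
As $W$ runs over an orthonormal basis of $\HH$, the values on the second summand add up to $x(1-x)-\big(xy+x(1-x)\big)=-xy$.

Let $S$ run over an orthonormal basis of the symmetric endomorphisms of $\HH$ that commute (upper sign) or anticommute (lower sign) with $J$. Then
\begin{multline*}
4\sum_S\ip{Sv_1}{v_2}\ip{Sv_3}{v_4}=\ip{v_1}{v_3}\ip{v_2}{v_4}+\ip{v_1}{v_4}\ip{v_2}{v_3}\\
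\pm\big(\omega(v_1,v_3)\omega(v_2,v_4)+\omega(v_1,v_4)\omega(v_2,v_3)\big).
\end{multline*}
It follows that
\[
\sum_S\mathfrak q_P(S)=\tfrac12(\rho+w\pm w)-\tfrac12(y^2+\rho+w\mp w)=\pm w-\tfrac12y^2 .
\]
In the commuting case, the element $\mathrm{id}/\sqrt{2n}$ contributes $(y^2-2\rho-2w)/2n$. So the mean of the sum over the traceless elements is $(n+1)\gamma$. In particular $\gamma=0$ if $n=1$. Hence the mean of $\mathfrak q_P(h)$ is
\begin{multline}\label{eq:h1}
\E[y^2-2\rho-2w]\frac{\delta^2}{4n^2}+\E[xy-2x(1-x)]\frac{\delta\dot\psi}n-\E[x^2]\dot\psi^2\\
-\frac{\E[xy]}{2n\tau^2}|\dot Z+\tau^2\alpha|^2+\frac{\gamma}{n-1}|A_0|^2-\frac{\E[2w+y^2]}{2n(n+1)}|B|^2,
\end{multline}
where the term in $A_0$ is absent for $n=1$.

Finally we add \eqref{eq:h2} and \eqref{eq:h1} and integrate. We use \eqref{eq:W1} and the identities
\[
|A_0|^2\doteq|C|^2+(n-1)\Big(\frac{\delta^2}{2n}+\chi\Big),\qquad\ip{\dot Z}\alpha\doteq2\chi+\delta\dot\psi .
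\]
The first one is \eqref{eq:W2}, and the second is an integration by parts. The resulting coefficients of $\delta^2$, $\delta\dot\psi$ and $\dot\psi^2$ are $-\lambda_0$, $-2a_2/n$ and $a_2$. Those of $|B|^2$, $|C|^2$, $|\alpha|^2$, $|\dot Z|^2$ and $\chi$ are $b$, $c$, $a_1$, $a_3$ and $a_4$. This is \eqref{eq:Q}.
\end{proof}

For any $d$-varifold, invariant or not, we define
\begin{align}
\Lambda_1&=\E\big[\kappa x(q-1+x)-d(q+1-x)\big],\label{eq:L1}\\
\Lambda_2&=\E\big[\tau^2(1-x)(d-x)-\rho\big].\label{eq:L2}
\end{align}
In the invariant case,
\begin{equation}\label{eq:L}
\Lambda_1=2n(a_3-a_4-2n\lambda),\qquad\Lambda_2=2n\big(a_1-(n+1)\lambda_0\big).
\end{equation}
The second equality is immediate. For the first, substitute $y=d-x$ and $2n=d+q-1$ in
\begin{align*}
2na_3&=(\kappa+1)\,\E[x(q-1+x)],\\
2na_4+4n^2\lambda&=\E\big[2ny+4nx-4xy-y^2+2(d-1)+2(1-x)^2+4x(1-x)\big].
\end{align*}

\begin{proposition}\label{prop:necessary}
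Every stable $d$-varifold of $\Sb$ satisfies $\Lambda_1\ge0$ and $\Lambda_2\ge0$.
\end{proposition}

\begin{proof}
The first and second variations are linear in $\mu$. So the $U(n+1)$-average of a stable varifold is stable, and it has the same $\Lambda_1$ and $\Lambda_2$. We may therefore assume that $\mu$ is invariant.

Let $f\ne0$ be a real linear function on $\mathbb C^{n+1}$, and take $Z=\nabla f$ and $\psi=2\dot f$. Then $\dot Z=-JZ$ and $DZ=-f\,\mathrm{id}-\dot fJ$. Hence $B=C=0$, $\alpha=0$, $\dot\psi=\delta/n$ and $\delta^2\doteq2n|Z|^2$. By \eqref{eq:Q} and \eqref{eq:L}, $\QQ(X)=\frac{\Lambda_1}{2n}\int|Z|^2$.

Now let $f$ be the lift of a first eigenfunction of $\CP^n$. Its eigenvalue is $4(n+1)$ and its gradient is holomorphic. Take $Z=\nabla f$ and $\psi=0$. Then $\dot Z=0$, $B=C=0$, $\alpha=2JZ$ and $\delta^2\doteq4(n+1)|Z|^2$. So $\QQ(X)=\frac{2\Lambda_2}n\int|Z|^2$.
\end{proof}

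The following converse covers all the cases that we need.

\begin{proposition}\label{prop:sufficient}
Let $n\ge2$ and let $\mu$ be an invariant varifold with $\Lambda_1\ge0$, $\Lambda_2\ge0$ and
\begin{equation}\label{eq:aux}
b\ge3\lambda,\qquad c\ge0,\qquad a_4\ge(n+4)\lambda .
\end{equation}
Then $\mu$ is stable.
\end{proposition}

\begin{proof}
The Fourier modes of the Hopf action are $\QQ$-orthogonal. So we may assume that $\ddot Z=-k^2Z$ and $\ddot\psi=-k^2\psi$ for an integer $k\ge0$.

Suppose that $k=0$. Adding a constant to $\psi$ does not change \eqref{eq:Q}, so we may assume $\int\psi=0$. As $\psi$ is a function on $\CP^n$, we have $\int|\nabla\psi|^2\ge4(n+1)\int\psi^2$. Thus
\[
(n+1)\int|\alpha|^2=(n+1)\int\big(4|Z|^2-4\delta^*\psi+|\nabla\psi|^2\big)\ge\int\big(4(n+1)|Z|^2-(\delta^*)^2\big).
\]
By \eqref{eq:W3}, $\int\delta^2\le\int(2|B|^2+(n+1)|\alpha|^2)$. Consequently
\[
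\QQ(X)\ge\int(b-2\lambda_0)|B|^2+\big(a_1-(n+1)\lambda_0\big)|\alpha|^2\ge0 .
\]

Suppose now that $k\ge1$. Write $Z=Z_++Z_-$ with $\dot Z_\pm=\pm kJZ_\pm$, and let $\delta_\pm,B_\pm,C_\pm$ correspond to $Z_\pm$. The pairs $Z_\pm$ and $B_\pm$ are $L^2$-orthogonal, since they lie in different eigenspaces of the self-adjoint operator $JD_V$. By hypothesis, $a_3-a_4\ge2n\lambda$ and $a_4\ge(n+4)\lambda$. So $a_3\geq0$ and $a_3+a_4\ge4(n+2)\lambda$, and \eqref{eq:Q} gives
\[
\QQ(X)\ge\lambda\int\big(3|B|^2+4k(n+2)|Z_+|^2+2nk|Z_-|^2-\delta^2\big).
\]
It remains to show that this integral is non-negative. Since $\dot\delta_\pm=\pm k\delta_\pm^*$, we have $\delta_\pm^2\doteq(\delta_\pm^*)^2$, and \eqref{eq:W3} becomes
\begin{equation}\label{eq:pm}
\delta_\pm^2\doteq|B_\pm|^2-|C_\pm|^2+2(n+1\pm k)|Z_\pm|^2 .
\end{equation}
For $k\ge2$ the conclusion follows from \eqref{eq:pm} and $\delta^2\le2\delta_+^2+2\delta_-^2$.

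For $k=1$ write $\delta_-=\delta_1+\delta'$, where $\delta_1$ is a linear function and $\delta'$ is orthogonal to the linear functions.

\smallskip\noindent\textbf{Claim}: $\int(\delta')^2\le2\int|B_-|^2$.
\smallskip

The gradient of a linear function satisfies $\dot Z=-JZ$, so it is orthogonal to $Z_+$. Hence $\delta_+$ is orthogonal to the linear functions. The claim and \eqref{eq:pm} then give
\begin{align*}
\int\delta^2&=\int\big(\delta_1^2+(\delta'+\delta_+)^2\big)\le\int\big(\delta_-^2+(\delta')^2+2\delta_+^2\big)\\
&\le\int\big(3|B|^2+2n|Z_-|^2+4(n+2)|Z_+|^2\big),
\end{align*}
as required.

\smallskip\noindent\textbf{Proof of the claim}: If $\ddot f=-f$, the field $Y=\nabla f+J\nabla\dot f$ satisfies $\dot Y=-JY$ and $C(Y)=0$. If moreover $f$ is a spherical harmonic of degree $\ell$, then $\ell$ is odd, and Lemma~\ref{lem:bochner} gives
\[
\diver Y=-(\ell+1)(\ell+2n-1)f .
\]
For $\ell\ge3$ we have $(\ell+1)(\ell+2n-1)\geq 8(n+1)$. So there is an $f$ with $\ddot f=-f$, orthogonal to the linear functions, such that $\diver Y=\delta'$ and $\|f\|_{L^2}\le\|\delta'\|_{L^2}/(8n+8)$.

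For any $U$ with $\dot U=-JU$ we have $\ip YU\doteq2\ip{\nabla f}U\doteq-2f\diver U$. Polarizing \eqref{eq:pm}, we get
\[
\ip{B(Y)}{B(U)}\doteq(\delta'+4nf)\diver U .
\]
The right-hand side has the same integral for $U=Y$ and for $U=Z_-$, and this integral is at least $\frac12\int(\delta')^2$. By the Cauchy--Schwarz inequality, $\int|B_-|^2\ge\int|B(Y)|^2\ge\frac12\int(\delta')^2$.
\end{proof}

\section{Stable varifolds and stable compact minimal submanifolds of $\Sb$}

We first locate the roots of \eqref{eq:p} for even $d$. With $r=(q-1)/q\in[0,1)$ we have $p(t)/q^2=2(d+1)t^2-(d+(d+3)r)t+r^2$. Hence $p(0)\ge0$ and
\begin{equation}\label{eq:roots}
\frac{p(\frac1{2d+2})}{q^2}=(r-1)\Big(r+\frac{d-1}{2d+2}\Big)<0,\qquad\frac{p(r)}{q^2}=dr(r-1)\le0 .
\end{equation}
So $0\le t_{d,q}<\frac1{2d+2}$, and $t_{d,q}=0$ only for $q=1$. Also, $t_{d,q}\to\frac1{2d+2}$ as $q\to\infty$.

\begin{theorem}\label{thm:main}
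Let $\tau>0$, $1\le d\le2n$ and $q=2n+1-d$. Then $\Sb$ carries a stable $d$-varifold if and only if $\tau^2\le t_{d,q}$.
\end{theorem}

\begin{proof}
Let $d$ be odd. We can write \eqref{eq:L1} as
\begin{equation}\label{eq:L1bis}
\Lambda_1=\E\big[(\kappa-d)\,x(q-1+x)-d(1-x)(q+1+x)\big].
\end{equation}
If $\tau^2>\frac1{d+1}$, that is $\kappa<d$, the integrand is negative for all $x\in[0,1]$. By Proposition~\ref{prop:necessary} there is no stable varifold. If $\tau^2\le\frac1{d+1}$, the totally geodesic sphere $\mathbb S^d_\tau\subset\Sb$ is stable \cite[Proposition 6]{TU}.

From now on let $d$ be even, and put $K=(q-1)\kappa-1=\frac{q-1}{\tau^2}-q$. From \eqref{eq:L1} and \eqref{eq:L2},
\begin{equation}\label{eq:even}
\frac{\Lambda_2}{\tau^2}=\E\Big[d-(d+1)x-\kappa x^2-\frac{\rho-x^2}{\tau^2}\Big],\qquad
\Lambda_1+\frac{\Lambda_2}{\tau^2}=\E\Big[Kx-dq-\frac{\rho-x^2}{\tau^2}\Big].
\end{equation}
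If $K>0$, then $\kappa>0$, and we let $x_0$ be the positive root of $\kappa x^2+(d+1)x=d$. In this case $Kx_0\ge dq$ is equivalent to $K^2-(d+1)qK-dq^2\kappa\ge0$, and the left-hand side equals $p(\tau^2)/\tau^4$. Since $K>0$ means $\tau^2<r$, it follows from \eqref{eq:roots} that
\begin{equation}\label{eq:equiv}
K>0\ \text{ and }\ Kx_0\ge dq\quad\Longleftrightarrow\quad\tau^2\le t_{d,q}.
\end{equation}

Suppose that $\mu$ is stable. By Lemma~\ref{lem:planes}, $\rho\ge x^2$. So Proposition~\ref{prop:necessary} and the second identity in \eqref{eq:even} give $K\,\E[x]\ge dq$, and in particular $K>0$. The first identity and $\E[x]^2\le\E[x^2]$ give $\E[x]\le x_0$. Hence $\tau^2\le t_{d,q}$ by \eqref{eq:equiv}.

Conversely, suppose that $\tau^2\le t_{d,q}$. Then $q\ge3$, $n\ge2$ and $\kappa>2d+1$, so $x_0<\frac12$. By Lemma~\ref{lem:planes} there is a plane with $x=x_0$ and $\rho=x_0^2$. Let $\mu$ be the invariant measure on its $U(n+1)$-orbit. By \eqref{eq:even} and \eqref{eq:equiv}, $\Lambda_2=0$ and $\Lambda_1\ge0$.

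We check \eqref{eq:aux}, writing $x$ for $x_0$. We have $y-w=x$ and $2n-y\ge2$. Thus $2n(n+1)b\ge2y+2x=2d\geq4$ and $c\ge0$, and \eqref{eq:a4} gives $a_4\ge2x$. On the other hand,
\[
2n(n+1)\lambda=x^2+\tfrac{2(n+1)}nx(1-x)\le3x-2x^2\le\min\{1,3x\}.
\]
Therefore $b\ge3\lambda$ and $(n+4)\lambda\le\frac{3(n+4)}{2n(n+1)}x\le2x\le a_4$. By Proposition~\ref{prop:sufficient}, $\mu$ is stable.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $\Phi:M^d\to\Sb$, $1\le d\le 2n$, be a stable minimal immersion of a compact manifold, orientable or not, with $\tau>0$. Then $\tau^2\le\frac1{d+1}$. If $d$ is even, then $q\geq3$ and $\tau^2\le t_{d,q}<\frac1{2d+2}$.
\end{corollary}

For two-sided hypersurfaces and $\tau\le1$, the instability is \cite[Proposition 2]{TU}. We turn to the rigidity in odd dimension.

\begin{theorem}\label{thm:rigidity}
Let $d$ be odd.
\begin{enumerate}[(i)]
\item Suppose that $\tau^2=\frac1{d+1}$, or that $d=1$. Then almost every plane of a stable $d$-varifold of $\Sb$ is the sum of $\mathbb R\xi$ and a complex subspace of $\HH$.
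\item If $d\ge3$ and $\tau^2<\frac1{d+1}$, there is a stable $d$-varifold none of whose planes contains $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $\kappa=d$, then $\Lambda_1\ge0$ and \eqref{eq:L1bis} force $x=1$ almost everywhere. Then $\Lambda_2=-\E[\rho]\geq0$, so $\rho=0$ almost everywhere, and Lemma~\ref{lem:planes} applies. If $d=1$, then $\tau^2\le\frac12$ by Theorem~\ref{thm:main}, and $0\le\Lambda_2=(\tau^2-1)\E[(1-x)^2]$. So $x=1$ almost everywhere.

(ii) Take the invariant measure on the orbit of a plane with $x=1-u$ and $w=d-1$, where $u>0$ is small. Then $\Lambda_2=u\big(\tau^2(d-1+u)-u\big)>0$. As $u\to0$ we have $\Lambda_1\to q(\kappa-d)>0$, $\lambda\to0$, $y-w\to0$ and $y(2n-y)\to(d-1)q>0$. So $b$ and $c$ have positive limits. By \eqref{eq:a4} so does $a_4$, because $d-1<2n$. Proposition~\ref{prop:sufficient} applies for small $u$.
\end{proof}

\begin{remark}
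The $s$-fold cover of a Hopf fiber is stable exactly when $2s\tau^2\le1$ \cite[Proposition 6]{TU}. By Corollary~\ref{cor:smooth} and Theorem~\ref{thm:rigidity}, these covers are all the stable compact connected minimal curves and surfaces of $\mathbb S^3_\tau$, for every $\tau>0$.
\end{remark}

\section{The case of $\mathbb S^1$-bundles}

Let $\Psi:N\to\CP^n$ be a holomorphic immersion of a compact complex manifold of complex dimension $m$, with normal bundle $\nu$. Let $L$ be a holomorphic line bundle with $L^s\cong\Psi^*\OO(1)$, endowed with the $s$-th root of the Fubini--Study metric. Let $M$ be the unit circle bundle of $L^{-1}$. Since $\mathbb S^{2n+1}$ is the unit circle bundle of $\OO(-1)$, the $s$-th power defines a minimal immersion $\Phi:M^d\to\Sb$ with $d=2m+1$. It is an $\mathbb S^1$-bundle of order $s$, compatible with the Hopf fibration in the sense of \cite[Example 1]{TU}.

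For $\tau\le1$ and a normal field $\eta$, the proof of \cite[Theorem 1]{TU} establishes the identity
\[
\QQ(\eta)=\int_M\sum_{i=1}^m|\nabla^\perp_{Je_i}\eta-J\nabla^\perp_{e_i}\eta|^2+|\nabla_\xi^\perp\eta|^2-d\tau^2|\eta|^2+2m\tau\ip{\nabla_\xi^\perp\eta}{J\eta},
\]
where $\{e_i,Je_i,\xi\}$ is an orthonormal tangent frame. The normal bundle of $\Phi$ is the pullback of $\nu$, and $\nabla_\xi^\perp\eta=\dot\eta/\tau+\tau J\eta$. So the last three terms add up to $|\dot\eta|^2/\tau^2+(d+1)\ip{\dot\eta}{J\eta}$.

The Fourier components of $\eta$ along the fibers satisfy $\dot\eta_j=\frac jsJ\eta_j$, $j\in\mathbb Z$, and correspond to sections $\sigma_j$ of $\nu\otimes L^j$. The first term of the integrand is the squared norm of $\db\sigma_j$, which we normalize accordingly. Thus
\begin{equation}\label{eq:modes}
\QQ(\eta)=2\pi s\tau\sum_{j\in\mathbb Z}\int_N|\db\sigma_j|^2+\Big(\frac{j^2}{s^2\tau^2}+(d+1)\frac js\Big)|\sigma_j|^2 .
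\end{equation}
If $\tau^2\le\frac1{d+1}$, the coefficient of $|\sigma_j|^2$ is at least $(d+1)\frac js(\frac js+1)$. This is non-negative unless $-s<j<0$, and it is always at least $-\frac{d+1}4$. So $\Phi$ is stable for all $\tau^2\le\frac1{d+1}$ provided that
\begin{equation}\label{eq:gap}
\|\db\sigma\|^2_{L^2}\ge\tfrac{d+1}4\|\sigma\|^2_{L^2}\qquad\text{for all }\sigma\in\Gamma(\nu\otimes L^j),\quad-s<j<0 .
\end{equation}
We will deduce \eqref{eq:gap} from the following vanishing result by a change of scale.

\begin{lemma}\label{lem:curve}
Let $m\ge1$ and $s\ge2$. There exist an abelian variety $T$, a compact complex submanifold $N_1\subset T$ of complex dimension $m$ with normal bundle $\nu_1$, and a holomorphic line bundle $F$ on $N_1$ with $F^s\cong\OO$, such that
\[
H^0(N_1,F^j\otimes G)=0,\qquad H^0(N_1,\nu_1\otimes F^j\otimes G)=0
\]
for every $j\notin s\mathbb Z$ and every flat unitary line bundle $G$ on $T$.
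\end{lemma}

\begin{proof}
Let $\beta$ be a line bundle of degree one on an elliptic curve $E$. As $\beta^s$ is globally generated, there is a map $E\to\CP^1$ of degree $s$ which pulls $\OO(1)$ back to $\beta^s$. Composing it with generic M\"obius transformations, we obtain $3s$ such maps $h_1,\dots,h_{3s}$ with pairwise disjoint sets of critical values. Let
\[
\Sigma=\{(z_1,\dots,z_{3s})\in E^{3s}:h_1(z_1)=\dots=h_{3s}(z_{3s})\},
\]
and let $h:\Sigma\to\CP^1$ be the common value. At each point of $\Sigma$ at most one $dh_i$ vanishes. So $h_1\times\dots\times h_{3s}$ is transverse to the diagonal. Hence $\Sigma$ is a smooth curve, and its normal bundle is $h^*\OO(2)^{\oplus(3s-1)}$.

Put $F=(\beta\boxtimes\dots\boxtimes\beta)|_\Sigma\otimes h^*\OO(-3)$. Then $F^s\cong h^*\OO(3s-3s)$ is trivial, so it is enough to consider $0<j<s$. A flat unitary line bundle on $E^{3s}$ has the form $G=G_1\boxtimes\dots\boxtimes G_{3s}$ with $\deg G_i=0$. Since $\Sigma$ is a fiber product of finite maps,
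\[
h_*\big(F^j\otimes G\otimes h^*\OO(l)\big)=\OO(l-3j)\otimes\bigotimes_{i=1}^{3s}(h_i)_*(\beta^j\otimes G_i).
\]
The bundle $\beta^j\otimes G_i\otimes h_i^*\OO(-1)$ has degree $j-s<0$, so it has no sections. Thus $(h_i)_*(\beta^j\otimes G_i)$ is a direct sum of line bundles of degree at most $0$. For $l\le2$ the right-hand side above is therefore a sum of line bundles of negative degree, and it has no sections. The cases $l=0$ and $l=2$ prove the lemma for $m=1$.

In general, take $N_1=\Sigma\times E^{m-1}\subset T=E^{3s+m-1}$ and pull $F$ back. Any section of the bundles in the statement vanishes on every curve $\Sigma\times\{z\}$.
\end{proof}

\begin{theorem}\label{thm:bundles}
For all integers $m\ge1$ and $s\ge2$ there exist $n$ and a compact connected $\mathbb S^1$-bundle $\Phi:M^{2m+1}\to\Sb$ of order $s$, over a complex submanifold of $\CP^n$, which is stable if and only if $\tau^2\le\frac1{2m+2}$.
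\end{theorem}

\begin{proof}
Take $T$, $N_1$ and $F$ as in Lemma~\ref{lem:curve}, with a flat metric on $T$ and a flat unitary metric on $F$. Choose a line bundle $L_0$ on $T$ such that $L_0^s$ is very ample. Use $L_0^s$ to embed $T$ in $\CP^n$, and let $\nu_T$ be the normal bundle of this embedding.

For $k\ge1$, let $N_k$ be the preimage of $N_1$ under multiplication by $k$ in $T$, and let $p_k:N_k\to N_1$ be the resulting covering. The normal bundle of $N_k$ in $T$ is $p_k^*\nu_1$, as a Hermitian holomorphic bundle. On $N_k$ put $L=L_0\otimes p_k^*F$, so that $L^s\cong\OO(1)$. We will prove \eqref{eq:gap} on $N_k$ for large $k$.

Fix $j$ with $-s<j<0$. All norms below are $L^2$ norms, and $c_1,c_2,\dots$ are positive constants independent of $k$. Let $\mathcal V$ denote either $F^j$ or $\nu_1\otimes F^j$.

\smallskip\noindent\textbf{Claim 1}: \emph{For the flat metric of $T$, every section $\sigma$ of $p_k^*\mathcal V$ satisfies $\|\db\sigma\|\ge c_1k\|\sigma\|$.}
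\smallskip

The flat unitary line bundles $G$ on $T$ are given by the connections $d+i\zeta$, where $\zeta$ runs over a compact set of constant real $1$-forms. The infimum of $\|\db\sigma\|/\|\sigma\|$ over the sections of $\mathcal V\otimes G$ on $N_1$ is continuous in $\zeta$. It is positive by Lemma~\ref{lem:curve} and ellipticity, and so it is bounded below by some $c_1>0$.

The deck group of $p_k$ is the group of $k$-torsion points of $T$. Decomposing with respect to its characters, as in Floquet theory, we split a section of $p_k^*\mathcal V$ orthogonally into sections of bundles $\mathcal V\otimes G$. This splitting commutes with $\db$. Since $p_k$ multiplies lengths by $k$, the claim follows.

\smallskip\noindent\textbf{Claim 2}: \emph{Let $\mathcal W$ be a fixed Hermitian holomorphic vector bundle on $T$. Then every section $\sigma$ of $p_k^*\mathcal V\otimes\mathcal W|_{N_k}$ satisfies $\|\db\sigma\|\ge(c_1k-c_2)\|\sigma\|$.}
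\smallskip

Choose a smooth complex-linear isometric embedding $\iota$ of $\mathcal W$ into a trivial bundle over $T$. Apply Claim 1 to the components of $\iota\sigma$. The claim follows from $\db(\iota\sigma)=\iota\,\db\sigma+(\db\iota)\sigma$, because $\db\iota$ is bounded on $T$.

\smallskip
The normal bundle $\nu$ of $N_k$ in $\CP^n$ fits into the holomorphic exact sequence
\[
0\to p_k^*\nu_1\to\nu\to\nu_T|_{N_k}\to0 .
\]
Fix on $T$ a smooth splitting of $T\CP^n|_T$ as the sum of the tangent bundle of $T$ and $\nu_T$. Make this sum orthogonal, using the flat metric on the first summand. We get an orthogonal splitting $\nu=p_k^*\nu_1\oplus\nu_T|_{N_k}$. In it, $\db$ is the direct sum of the two $\db$ operators plus a term of order zero. This term is bounded independently of $k$, because it is induced by a fixed tensor on $T$.

We apply Claim 2 to the two summands of $\nu\otimes L^j$, with $\mathcal W=L_0^j$ and $\mathcal W=\nu_T\otimes L_0^j$ respectively. This gives $\|\db\sigma\|\ge(c_1k-c_3)\|\sigma\|$ for all $\sigma\in\Gamma(\nu\otimes L^j)$.

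The auxiliary metric on $T\CP^n|_T$ is uniformly equivalent to the Fubini--Study metric. So the metrics they induce on $N_k$ and on $\nu$ are equivalent, with constants independent of $k$. Hence, for the Fubini--Study metric and large $k$, we have $\|\db\sigma\|\ge c_4k\|\sigma\|$, and \eqref{eq:gap} holds.

The circle bundle of $L^{-1}$ over a connected component of $N_k$ is therefore stable for $\tau^2\le\frac1{2m+2}$. It is unstable for all other $\tau$ by Corollary~\ref{cor:smooth}.
\end{proof}

\begin{remark}
Formula \eqref{eq:modes} explains the examples behind the conjecture in \cite{TU}. The bundle $\nu\otimes L^{-s}$ is a quotient of a trivial bundle. If $L^j$ has a non-zero holomorphic section for some $0<j<s$, then so does $\nu\otimes L^{j-s}$, and $\Phi$ is unstable at $\tau^2=\frac1{d+1}$. This is the case for multiple Hopf fibers and for the double cover of the bundle over the conic. In Theorem~\ref{thm:bundles} the twist by $F$ removes all such sections.
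\end{remark}

\end{document}
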